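# A uniform Ehrenpreis–Malgrange theorem, with solvability and hypoellipticity criteria for systems with Colombeau coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Ehrenpreis–Malgrange existence theorem for arbitrary constant coefficient systems with constants independent of the coefficients: on a convex domain, a solution can be estimated by formal solutions of a fixed finite order. For every system whose coefficients are Colombeau numbers, we then determine the range on convex domains and characterize $\mathcal G$- and $\mathcal G^\infty$-hypoellipticity in terms of the symbol. We also characterize the square systems that have a fundamental solution supported in a given proper cone. No nondegeneracy assumption is made.

## 1. Introduction

### 1.1 Previous results

For a fixed polynomial matrix $P$, Ehrenpreis, Malgrange and Palamodov [Eh, Ma, Pa] proved that $P(D)u=f$ is solvable on a convex open set whenever $f$ satisfies the algebraic compatibility conditions. The constants in their estimates depend on $P$ (see [H1, §7.6]). For a single equation, Hörmander's fundamental solutions have bounds uniform in the coefficients [H2, Ch. X], and dependence on parameters was studied by Trèves [T] and Mantlik [Man].

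An operator with constant Colombeau coefficients is a family of operators that may degenerate arbitrarily, so uniformity is the main difficulty. The best results I know concern single equations.

* **Solvability.** After [PS, NPS], Hörmann and Oberguggenberger [HO] proved that $\sum c_\alpha D^\alpha u=f$ is solvable for all compactly supported $f$ if and only if $\sum|c_\alpha|^2$ is invertible. Under this condition Garetto [G1] constructed fundamental solutions in the dual of the Colombeau algebra.
* **Hypoellipticity.** Sufficient conditions on the symbol are given in [HO, HOP, G1, G3], and necessary conditions in [G1, G2, G3]. To my knowledge no condition on the symbol was known to be both necessary and sufficient, even for one equation.
* **Hyperbolicity.** Garetto [G1] gave a sufficient condition for a fundamental solution supported in a half-space. She proposed developing a theory of hyperbolic operators from such support properties.

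### 1.2 The uniform existence theorem

Write $D=-i\partial$, $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$ and $\|u\|_{K,k}=\max_{|\alpha|\le k}\sup_K|D^\alpha u|$. Vectors carry the Euclidean norm. For a polynomial matrix, $\|P\|$ is the Euclidean norm of its coefficients.

Let $P$ be a $q\times p$ matrix of polynomials of degree at most $m$ in $n$ variables. A *syzygy* of $P$ is a polynomial row $Q$ with $QP=0$. We call $f$ *compatible* if $Q(D)f=0$ for every syzygy $Q$.

Put $J^\ell f=(D^\beta f)_{|\beta|\le\ell}$, and define the constant matrix $\mathbf P$ by
$$J^\ell(P(D)u)=\mathbf P\,J^{\ell+m}u .$$
We measure $f$ by the size of its smallest formal solutions:
$$[f]_{K,k}=\sup_{x\in K,\ |\alpha|\le k}\ \min\{|U|:\ \mathbf PU=J^\ell D^\alpha f(x)\}.$$
This is finite for compatible $f$, because the left kernel of $\mathbf P$ consists of the syzygies of degree at most $\ell$.

**Theorem A.** *There are integers $\ell,\nu$, depending only on $n,m,p$, with the following property. Let $\Omega\subset\mathbb R^n$ be open and convex, exhausted by nonempty convex compact sets $K_j\subset\operatorname{int}K_{j+1}$, $j\ge1$. Then there are constants $C_{i,k}$ and $\kappa_i$, depending only on $n,m,p$ and the exhaustion, such that the following holds.*

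*Let $P$ be any complex $q\times p$ polynomial matrix of degree at most $m$, and let $f\in C^\infty(\Omega)^q$ be compatible. Let $1\le\lambda_1\le\lambda_2\le\cdots$ be such that*
$$F_k:=\sup_j\lambda_j^{-1}[f]_{K_j,k+\nu}<\infty\qquad\text{for all }k.$$
*Then $P(D)u=f$ has a solution $u\in C^\infty(\Omega)^p$ with*
$$\|u\|_{K_i,k}\le C_{i,k}\,\lambda_{i+1}^{\kappa_i}\,F_k\qquad\text{for all }i,k. \tag{1}$$

The choice $\lambda_j=1+[f]_{K_j,j}$ is always admissible. Alternatively, given $i,k$ and $\delta>0$, take $\lambda_j=1$ for $j\le i+1$ and the other $\lambda_j$ very large. This gives a solution with
$$\|u\|_{K_i,k}\le C_{i,k}[f]_{K_{i+1},k+\nu}+\delta. \tag{2}$$
Conversely, every solution satisfies $[f]_{K,k}\le C\|u\|_{K,k+\ell+m}$. So the dependence on $P$ is optimal, up to a fixed loss of derivatives and an enlargement of the compact set.

### 1.3 Colombeau coefficients

A net indexed by $\varepsilon\in(0,1]$ is *moderate* if it is $O(\varepsilon^{-N})$ for some $N$, and *negligible* if it is $O(\varepsilon^N)$ for all $N$. We use the same words along sequences $\varepsilon_k\to0$.

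The ring $\widetilde{\mathbb C}$ consists of moderate nets of numbers modulo negligible ones. The algebra $\mathcal G(\Omega)$ is defined likewise from nets of smooth functions, using all the seminorms $\|\cdot\|_{K,k}$. An element $u$ lies in $\mathcal G^\infty(\Omega)$ if for each compact $K$ there is one $N$ with $\|u_\varepsilon\|_{K,k}=O(\varepsilon^{-N})$ for all $k$. A net $\tilde x=(x_\varepsilon)$ in a compact subset of $\Omega$ is a *compactly supported point*, and $u(\tilde x)=[u_\varepsilon(x_\varepsilon)]\in\widetilde{\mathbb C}$.

In Theorems B–D, $P=[P_\varepsilon]$ is an arbitrary $q\times p$ matrix over $\widetilde{\mathbb C}[\zeta]$, with $\deg P_\varepsilon\le m$.

**Theorem B (solvability).** *Let $\Omega$ be open and convex, and let $f\in\mathcal G(\Omega)^q$. Take $\ell$ from Theorem A for $(n,m,p+q)$. The following are equivalent.*

1. *$P(D)u=f$ has a solution in $\mathcal G(\Omega)^p$.*
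2. *It has a solution near each point of $\Omega$.*
3. *For every compactly supported point $\tilde x$ and every $\alpha$, the finite linear system $\mathbf PU=J^\ell D^\alpha f(\tilde x)$ is solvable over $\widetilde{\mathbb C}$.*

*If these hold and $f\in\mathcal G^\infty(\Omega)^q$, there is a solution in $\mathcal G^\infty(\Omega)^p$.*

The classical compatibility conditions alone do not suffice over $\widetilde{\mathbb C}$ (§8). They do suffice when the coefficients lie in a subfield (Corollary 5).

Following [G1], a *basic functional* on $\Omega$ is given by a net $T_\varepsilon\in\mathcal D'(\Omega)$ such that for each compact $K$ there is $M$ with
$$|T_\varepsilon(\varphi)|\le\varepsilon^{-M}\|\varphi\|_{K,M}\qquad(\operatorname{supp}\varphi\subset K,\ \varepsilon\text{ small}). \tag{3}$$
It is zero if $T_\varepsilon(\varphi_\varepsilon)$ is negligible for every moderate net $\varphi_\varepsilon$ supported in a fixed compact set. The algebra $\mathcal G(\Omega)$ embeds by integration.

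For $\mathcal F=\mathcal G$ or $\mathcal G^\infty$, call $P$ *$\mathcal F$-hypoelliptic* if $P(D)T\in\mathcal F(\Omega)^q$ implies $T\in\mathcal F(\Omega)^p$, for every open $\Omega$ and every vector $T$ of basic functionals on $\Omega$.

For a matrix $B$ put $\sigma(B)=\min_{|v|=1}|Bv|$. For $A,a,b,N>0$ let
$$Z_\varepsilon(A,a,b)=\{\zeta\in\mathbb C^n:\ \varepsilon^{-a}\le|\zeta|\le\varepsilon^{-b},\ |\operatorname{Im}\zeta|\le A\log|\zeta|\},$$
and consider the statement
$$H(A,a,b,N):\qquad \sigma(P_\varepsilon(\zeta))\ge|\zeta|^{-N}\ \text{ on }Z_\varepsilon(A,a,b),\ \text{ for all small }\varepsilon.$$
Finally, let $\Sigma(P)\subset[0,\infty)^2$ be the set of finite limits
$$(s,t)=\lim_{k\to\infty}\frac{(\log\langle\zeta_k\rangle,\ |\operatorname{Im}\zeta_k|)}{\log(1/\varepsilon_k)},$$
where $\varepsilon_k\to0$, $\zeta_k\in\mathbb C^n$, and $\sigma(P_{\varepsilon_k}(\zeta_k))$ is negligible. This set does not depend on the representative of $P$.

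**Theorem C (hypoellipticity).**

1. *The following are equivalent:*
   * *(a) $P$ is $\mathcal G^\infty$-hypoelliptic;*
   * *(b) every solution of $P(D)u=0$ in $\mathcal G(\mathbb R^n)^p$ lies in $\mathcal G^\infty(\mathbb R^n)^p$;*
   * *(c) $\forall A,a,b\ \exists N:\ H(A,a,b,N)$;*
   * *(d) $\Sigma(P)\subset\{s=0\}$.*
2. *$P$ is $\mathcal G$-hypoelliptic if and only if $\ \forall A\ \exists a,N\ \forall b:\ H(A,a,b,N)$.*
3. *A scalar $P$ is $\mathcal G$-hypoelliptic if and only if $\Sigma(P)\cap\{t\le As\}$ is bounded for every $A$.*

The necessary conditions of [G1, Theorem 3.9] are analogues, for zeros in $\widetilde{\mathbb C}^n$, of "$s=0$" and of "$s\le c+at$ for some $a,c$". The exact conditions use zeros along all sequences. In the second case they require such a bound for *every* $a>0$.

**Theorem D (hyperbolicity).** *Let $p=q$. Let $\Gamma\subset\mathbb R^n$ be a nonempty open convex cone, with dual cone $\Gamma^\circ=\{x:x\cdot\theta\ge0\text{ for all }\theta\in\Gamma\}$. Write $X=\langle\xi\rangle/\varepsilon$ for $\xi\in\mathbb R^n$. The following are equivalent.*

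1. *There is a matrix $E$ of basic functionals with $P(D)E=\delta_0I$ and $\operatorname{supp}E\subset\Gamma^\circ$.*
2. *For every compact $\Theta\subset\Gamma$ there is $N>0$ such that, for every $b$ and all small $\varepsilon$,*
$$\sigma\big(P_\varepsilon(\xi-it\theta\log X)\big)\ge X^{-N}\qquad(\theta\in\Theta,\ N\le t\le b,\ |\xi|\le\varepsilon^{-b}). \tag{4}$$

### 1.4 Methods and quoted results

The passage from local division to existence follows Hörmander [H1, §7.6]. The local step uses Grauert–Hironaka division in weighted norms, and its stability in flat families, an idea going back to Douady [Do]. Related uniform local results are [BN, §2] and, closest to Lemma 1, [AD, Theorem C], which also perturbs a Gröbner basis under constancy of the Hilbert function. The new results claimed here are Theorems A–D.

Logarithmic regions and the cutoffs of §6 come from Ehrenpreis. For a fixed scalar operator, estimates like (1) are related to Petzsche's theorem on the invariant $(\Omega)$; see [DK].

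Besides standard distribution theory and functional analysis, we use the following facts.

* **(F1)** The syzygies of a $q\times p$ matrix of degree at most $m$ are generated in degrees bounded in terms of $n,m,p,q$ [He].
* **(F2)** The graded submodules of $\mathbb C[z_0,\dots,z_n]^p$ generated in degree $m$ have only finitely many Hilbert functions. This follows from generic freeness [Ei, Theorem 14.4] by Noetherian induction.
* **(F3)** On a polydisc or on $\mathbb C^n$, a holomorphic row $v$ with $vP=0$ is a holomorphic combination of generators of the polynomial syzygies. Finitely many holomorphic functions without common zero there generate the unit ideal [H1, Ch. VII].
* **(F4)** Let $\psi$ be plurisubharmonic on $\mathbb C^n$. Every $\bar\partial$-closed $(0,k)$-form $g\in L^2(e^{-\psi})$, $k\ge1$, equals $\bar\partial\eta$ with $\int|\eta|^2e^{-\psi}\langle\zeta\rangle^{-4}\le\int|g|^2e^{-\psi}$ [H1, Theorem 4.4.2].
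* **(F5)** Suprema and infima over semialgebraic families are semialgebraic. A finite semialgebraic function of one variable has at most power growth at $0$ [H2, Vol. II, Appendix A.2].

## 2. Uniform local division

Let $R=\mathbb C[z_1,\dots,z_n]$. Let $R^p_d$ be the space of rows of degree at most $d$, with the monomials as an orthonormal basis. Let $\Delta(\zeta,\rho)$ be the open polydisc with centre $\zeta$ and all radii $\rho$.

For a subspace $V\subset R^p_m$ and $d\ge m$, put
$$V^{(d)}=\operatorname{span}\{z^\beta g:\ g\in V,\ |\beta|\le d-m\}.$$
Let $G$ be a matrix whose rows are an orthonormal basis of $V^{(d)}$, padded with zero rows to a total of $\dim R^p_d$ rows. We divide by $G$ instead of by given generators of $V$. This is what makes the constants uniform.

**Lemma 1.** *There are $d\ge m$, $r\in(0,1]$ and $C$, depending only on $n,m,p$, with the following property. For every $V\subset R^p_m$, $\zeta\in\mathbb C^n$, $0<\rho\le1$ and bounded $w\in\mathcal O(\Delta(\zeta,\rho))\,V$, there is a holomorphic row $v$ on $\Delta(\zeta,r\rho)$ with*
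$$w=vG,\qquad \sup|v|\le C(\langle\zeta\rangle/\rho)^d\sup|w|.$$

*Proof.* The substitution $z\mapsto\zeta+\rho z$ commutes with $V\mapsto V^{(d)}$, and its inverse has norm at most $C(\langle\zeta\rangle/\rho)^d$ on $R^p_d$. So we may assume $\zeta=0$ and $\rho=1$. If the lemma is false, then for each $k$ some $V_k$ violates it with $(d,r,C)=(m+k,1/k,k)$.

*A limit module.* Let $S=\mathbb C[z_0,\dots,z_n]$. Let $M^k\subset S^p$ be generated by the rows $z_0^mg(z/z_0)$, $g\in V_k$. Setting $z_0=1$ identifies its homogeneous part $M^k_e$ with $V_k^{(e)}$, for $e\ge m$.

By (F2) and compactness of Grassmannians, we may pass to a subsequence along which $\dim M^k_e$ is independent of $k$ and $M_e^k\to L_e$, for every $e$. Then $L=\bigoplus L_e$ is a submodule with the same Hilbert function. It is nonzero, since $V=0$ does not violate the lemma.

Order the monomials $z^\alpha\mathbf e_l$ of $S^p$ first by $l$, and then lexicographically with $z_0>\dots>z_n$. Let $\gamma_1,\dots,\gamma_s$ be a monic homogeneous Gröbner basis of $L$, with leading monomials $\mu_i$. The module $L'$ generated by the $\mu_i$ satisfies
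$$\dim L'_e=\dim L_e=\dim M^k_e. \tag{5}$$

*A weighted norm.* Take an integer $B\ge2$ larger than every $\deg\gamma_i$. Let $\|\cdot\|_*$ be the weighted $\ell^1$ norm in which $z_j$ has weight $r_j=t^{B^{n-j}-B^n}$ and $\mathbf e_l$ has weight $t^{lB^{n+1}}$. Among monomials of one degree less than $B$, the exponent of $t$ increases strictly with the monomial order. So for a fixed large $t$,
$$r_0=1,\qquad r_1,\dots,r_n\le\tfrac12,\qquad\|\gamma_i-\mu_i\|_*<\tfrac12\|\mu_i\|_*.$$
Choose homogeneous $\gamma_i^k\in M^k$ of the same degree as $\gamma_i$, with $\gamma^k_i\to\gamma_i$. For large $k$ the last inequality also holds for $\gamma_i^k$.

*Division.* For each monomial $\mu\in L'$ fix a factorization $\mu=z^\beta\mu_i$, and put $T\mu=z^\beta\gamma_i^k$. This defines a degree-preserving linear map $T:L'\to M^k$ with $\|Ta-a\|_*\le\frac12\|a\|_*$. Hence $\|a\|_*\le2\|Ta\|_*$. So $T$ is injective, and by (5) it is bijective.

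Now set $z_0=1$, and let $g_i^k=\gamma_i^k(1,\cdot)$. Every $w\in RV_k$ has a representation
$$w=\sum v_ig_i^k,\qquad\sum\|v_i\|_*\|\mu_i\|_*\le2\|w\|_*.$$
For bounded $w\in\mathcal O(\Delta(0,1))V_k$, truncate the Taylor series of its holomorphic coefficients. This approximates $w$ in $\|\cdot\|_*$ by elements of $RV_k$. Also $\|w\|_*\le C\sup|w|$, by Cauchy's inequalities. Montel's theorem therefore gives $w=\sum v_ig_i^k$ on $\Delta(0,\min r_j)$, with $\sup|v_i|\le C\sup|w|$.

The radius and the constant are independent of $k$. The $g_i^k$ have bounded coefficients and lie in $V_k^{(m+k)}$ for large $k$. Expanding them in an orthonormal basis of that space contradicts the choice of $V_k$. ∎

For a matrix polynomial $E=\sum E_\alpha z^\alpha$ put $|E|_r=\sum|E_\alpha|r^{|\alpha|}$, using operator norms. This norm is submultiplicative.

**Lemma 2.** *There are $d\ge1$, $r\in(0,1]$, $C$ and $\kappa$, depending only on $n,m,p,q$, with the following property. Suppose $\deg P\le m$, $\|P\|\le1$, and $\sigma(P(z))\ge s$ on $\Delta(0,1)$, where $0<s\le1$. Then there is a polynomial matrix $Q$ with*
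$$\deg Q\le d-m,\qquad\|Q\|\le Cs^{-\kappa},\qquad|I-QP|_r<\tfrac12 .$$

*Proof.* Let $V$ be the span of the rows of $P$. The $p\times p$ minors of $P$ have no common zero in the polydisc. By (F3) and Cramer's rule, the rows of $I$ lie in $\mathcal O(\Delta(0,1))V$.

Lemma 1 gives $I=v(z)G(z)$ near $0$, with $|v(0)|\le C$. The matrix $v(0)G(z)$ has the form $QP$ with $\deg Q\le d-m$. It equals $I$ at $0$ and has uniformly bounded coefficients. Hence $|I-QP|_r<\frac12$ for a small $r$ independent of $P$ and $s$.

For fixed $s$ the admissible matrices $P$ form a compact set, and for fixed $Q$ the strict inequality is an open condition on $P$. Therefore
$$\sup_P\ \inf\{\|Q\|:\ \deg Q\le d-m,\ |I-QP|_r<\tfrac12\}$$
is finite, with the convention $\sup\emptyset=0$. It is a monotone semialgebraic function of $s$, so (F5) gives the bound. ∎

## 3. Uniform global division

**Proposition 3.** *Let $V,G$ be as in Lemma 1. Let $\phi$ be continuous and plurisubharmonic on $\mathbb C^n$. Suppose $w\in\mathcal O(\mathbb C^n)V$ satisfies $\sup_{\Delta(\zeta,2)}|w|\le e^{\phi(\zeta)}$ for all $\zeta$. Then $w=vG$ with $v$ entire and*
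$$|v(\zeta)|\le C\langle\zeta\rangle^{\nu_0}\sup_{\Delta(\zeta,1)}e^{\phi},$$
*where $C$ and $\nu_0$ depend only on $n,m,p$.*

*Proof.* Put $G_0=G$. Given $G_k$, let $V_{k+1}$ be its space of syzygies of degree at most the bound in (F1). Let $G_{k+1}$ be the matrix that Lemma 1 associates with $V_{k+1}$. Then $G_{k+1}G_k=0$.

For $k\le n+1$, the sizes, the degree bounds and the constants of Lemma 1 depend only on $n,m,p$. The same is true of all constants below. Let $r$ be the least of the radii from Lemma 1, and put $\rho_k=(r/2)^k$ and $h=\rho_{n+1}$.

Choose a smooth partition of unity $\chi_a=\chi(\cdot-a)$, indexed by a lattice in $\mathbb C^n$, with $\operatorname{supp}\chi\subset\Delta(0,h/2)$. We consider tuples $(a_0,\dots,a_k)$ for which the supports of the $\chi_{a_i}$ have a common point. Let $\delta$ be the Čech coboundary.

We construct holomorphic rows $c^k_{a_0\dots a_k}$ on $\Delta(a_0,2\rho_{k+1})$, for $0\le k\le n$, such that
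$$c^0_aG_0=w,\qquad c^kG_k=\delta c^{k-1},\qquad |c^k_{a_0\dots a_k}|\le C\langle a_0\rangle^{C}\max_i\sup_{\Delta(a_i,1)}|w|.$$
Lemma 1 gives $c^0$. Given $c^{k-1}$, the row $(\delta c^{k-1})_{a_0\dots a_k}$ is holomorphic on $\Delta(a_0,\rho_k)$, because $h\le\rho_k$. Its product with $G_{k-1}$ is zero. By (F3) it lies in $\mathcal O(\Delta(a_0,\rho_k))V_k$, and Lemma 1 gives $c^k$.

Define smooth forms
$$\omega^k=\sum c^k_{a_0\dots a_k}\,\chi_{a_0}\,\bar\partial\chi_{a_1}\wedge\dots\wedge\bar\partial\chi_{a_k}.$$
Since $\sum\chi_a=1$ and $\sum\bar\partial\chi_a=0$, we have
$$\omega^0G_0=w,\qquad\omega^kG_k=\bar\partial\omega^{k-1},\qquad|\omega^k|\le C\langle\zeta\rangle^Ce^\phi.$$

Put $\eta^n=0$. For $k=n,\dots,1$ in turn, solve
$$\bar\partial\eta^{k-1}=\omega^k-\eta^kG_{k+1}$$
by (F4), with weights $\psi=2\phi+C\log\langle\zeta\rangle$. The right side is closed for $k=n$ by degree. For $k<n$ its $\bar\partial$ is
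$$\omega^{k+1}G_{k+1}-(\omega^{k+1}-\eta^{k+1}G_{k+2})G_{k+1}=0.$$

The same computation shows that $v=\omega^0-\eta^0G_1$ is holomorphic. It satisfies $vG_0=w$ and $\int|v|^2e^{-2\phi}\langle\zeta\rangle^{-2\nu_0}\le C$ for a suitable $\nu_0$. The mean value inequality finishes the proof. ∎

## 4. Proof of Theorem A

**Normalization.** Let $V$ be the span of the rows of $P$, and take $d,G,\nu_0$ as above. Put $\ell=d-m$ and $\nu=\nu_0+n+1$. Write $G=BP$ with $\deg B\le\ell$, and $P=B'G$ with $B'$ constant. Set $g=B(D)f$.

Then $g$ is compatible for $G$. Since $(I-B'B)P=0$, we also have $f=B'g$. So it suffices to solve $G(D)u=g$.

Suppose $\mathbf PU=J^\ell D^\alpha f(x)$, and let $u_0$ be a polynomial with $J^du_0(x)=U$. Then $D^\alpha g(x)=G(D)u_0(x)$. This has norm at most $|U|$, because the nonzero rows of $G$ are orthonormal. Hence
$$\|g\|_{K_j,k+\nu}\le[f]_{K_j,k+\nu}\le\lambda_jF_k. \tag{6}$$

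For a row $\theta$ of distributions in $\mathcal E'(\Omega)$, write $\tilde\theta(\zeta)=\langle\theta,e^{ix\cdot\zeta}\rangle$. Put
$$W_{i,k}(\zeta)=\langle\zeta\rangle^k\max_{y\in K_i}|e^{iy\cdot\zeta}|.$$

**Claim.** *Let $b_{i,k}$ denote the right side of (1), with suitable constants. If $|\tilde\theta G|\le\sum t_{i,k}W_{i,k}$, a finite sum with $t_{i,k}\ge0$, then $|\langle\theta,g\rangle|\le\sum t_{i,k}b_{i,k}$.*

*Step 1: division.* The logarithm of a nonzero finite positive combination of the $W_{i,k}$ is plurisubharmonic. Also $\sup_{\Delta(\zeta,2)}W_{i,k}\le C_{i,k}W_{i,k}(\zeta)$. So Proposition 3 applies to such weights.

Suppose first that $\tilde\theta G=0$. By (F3), Proposition 3 for $V_1$, and the Paley–Wiener–Schwartz theorem, $\tilde\theta=\tilde\theta'G_1$ for a row $\theta'$ in $\mathcal E'(\Omega)$. Then $\langle\theta,g\rangle=\langle\theta',G_1(D)g\rangle=0$.

Thus $\langle\theta,g\rangle$ depends only on $\tilde\theta G$. By Proposition 3 and Paley–Wiener–Schwartz again, we may replace $\theta$ and assume
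$$|\tilde\theta|\le\sum C_{i,k}t_{i,k}W_{i,k+\nu_0}. \tag{7}$$

*Step 2: contour shifts.* Put $K_0=\emptyset$. The sets $\operatorname{int}K_{j+2}\setminus K_j$, $j\ge0$, form a locally finite open cover of $\Omega$. Subdividing a subordinate partition of unity, we get a locally finite partition $(\psi_l)_{l\ge1}$ and indices $j(l)\ge0$ with these properties:

* each value of $j(l)$ occurs finitely often;
* $\operatorname{supp}\psi_l$ lies in $K_{j(l)+2}$, and in a closed ball disjoint from $K_{j(l)}$.

If $j(l)\ge1$, convexity gives $\eta_l\in\mathbb R^n$ with $(x-y)\cdot\eta_l\le-1$ for $x\in\operatorname{supp}\psi_l$ and $y\in K_{j(l)}$. If $j(l)=0$, put $\eta_l=0$. Let
$$\gamma_{l,i}=\max\{(x-y)\cdot\eta_l:\ x\in\operatorname{supp}\psi_l,\ y\in K_i\}.$$

For any $\tau_l\ge0$, Fourier inversion gives
$$\langle\theta,\psi_lg\rangle=(2\pi)^{-n}\int_{\mathbb R^n+i\tau_l\eta_l}\tilde\theta(\zeta)\,\widehat{\psi_lg}(\zeta)\,d\zeta.$$
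Insert (7). In the term with index $(i,k)$, estimate $\widehat{\psi_lg}$ by $k+\nu$ integrations by parts and (6). This gives
$$|\langle\theta,\psi_lg\rangle|\le\sum_{i,k}C_{i,k}t_{i,k}F_k\cdot A_{l,k}\,\lambda_{j(l)+2}\,e^{\tau_l\gamma_{l,i}}.$$
The constants $A_{l,k}\ge1$ depend only on the partition and on $\nu$, and we take them nondecreasing in $k$.

Choose $e^{\tau_l}=2^lA_{l,l}\lambda_{j(l)+2}$. Fix $i,k$ and sum $A_{l,k}\lambda_{j(l)+2}e^{\tau_l\gamma_{l,i}}$ over $l$.

* If $j(l)\ge i$, then $\gamma_{l,i}\le-1$. These terms sum to at most $\sum_l2^{-l}A_{l,k}/A_{l,l}<\infty$.
* Only finitely many $l$ have $j(l)<i$, and for them $\lambda_{j(l)+2}\le\lambda_{i+1}$. These terms sum to at most $C_{i,k}\lambda_{i+1}^{\kappa_i}$, with $\kappa_i$ independent of $k$.

This proves the Claim.

**Duality.** On $\mathcal E'(\Omega)^p$ define the seminorm
$$\pi(\mu)=\inf\Big\{\sum t_{i,k}b_{i,k}:\ |\tilde\mu|\le\sum t_{i,k}W_{i,k}\Big\},$$
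where the sums are finite and $t_{i,k}\ge0$. The functional $\theta\circ G(D)$ has transform $\tilde\theta G$. By the Claim, $\theta\circ G(D)\mapsto\langle\theta,g\rangle$ is well defined and dominated by $\pi$. Extend it to $\mathcal E'(\Omega)^p$ by Hahn–Banach.

The seminorm $\pi$ is bounded on bounded sets. Since $\mathcal E'(\Omega)$ is bornological and $C^\infty(\Omega)$ is reflexive, the extension is given by some $u\in C^\infty(\Omega)^p$. Then $G(D)u=g$. Testing with derivatives of Dirac masses gives $\|u\|_{K_i,k}\le b_{i,k}$. ∎

Here is a consequence for classical systems.

**Corollary 4.** *Let $\Omega$ be open and convex. Let matrices $P_y$ of degree at most $m$ and compatible data $f_y\in C^\infty(\Omega)^q$ depend continuously on $y$ in a metric space. If $\mathbf P_y$ has constant rank, there are solutions $u_y\in C^\infty(\Omega)^p$ depending continuously on $y$.*

*Proof.* Constant rank makes the pseudoinverse of $\mathbf P_y$ locally bounded. Let $u_0$ be a solution at $y_0$. Applying (2) to $f_y-P_y(D)u_0$ gives solutions in any prescribed neighbourhood of $u_0$, for $y$ near $y_0$. So the solution sets, which are nonempty, closed and convex, depend lower semicontinuously on $y$. Michael's selection theorem for Fréchet spaces [Mi] applies. ∎

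## 5. Proof of Theorem B

We use two elementary devices from now on.

* *Diagonalization.* If each of countably many statements holds for small $\varepsilon$, there are integers $b(\varepsilon)\to\infty$ such that the first $b(\varepsilon)$ statements hold at $\varepsilon$.
* *Thinning.* Countably many sequences in $(0,1]$ tending to $0$ have pairwise disjoint subsequences.

The implication 1⇒2 is trivial. For 2⇒3, cover a compact set containing $(x_\varepsilon)$ by finitely many compact sets, near each of which there is a solution. For each $\varepsilon$ choose one that contains $x_\varepsilon$, and put $U_\varepsilon=J^{\ell+m}D^\alpha u_\varepsilon(x_\varepsilon)$ for the corresponding solution $u$.

Now assume 3. We first show that for all $j,k$ there is $N=N_{j,k}$ such that
$$e_{j,k}(\varepsilon)=\sup_{x\in K_j,\ |\alpha|\le k}\ \min_{|U|\le\varepsilon^{-N}}\big|\mathbf P_\varepsilon U-J^\ell D^\alpha f_\varepsilon(x)\big|\quad\text{is negligible.} \tag{8}$$
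It suffices to treat one $\alpha$. If no $N$ works, then for each $N$ there are an exponent $s_N$, a sequence $S_N$ tending to $0$, and points $x_\varepsilon\in K_j$ for $\varepsilon\in S_N$, at which the minimum exceeds $\varepsilon^{s_N}$. Make the $S_N$ disjoint, and extend $x_\varepsilon$ to a compactly supported point. By 3 there is a moderate net $U_\varepsilon$ with negligible error at this point. This is a contradiction on $S_N$ for large $N$.

By diagonalization choose $b(\varepsilon)\to\infty$ such that
$$e_{j,k}(\varepsilon)\le\delta_\varepsilon:=\varepsilon^{b(\varepsilon)}\qquad\text{for }j,k\le b(\varepsilon).$$
Consider the enlarged system
$$P_\varepsilon(D)u_\varepsilon+\delta_\varepsilon v_\varepsilon=f_\varepsilon. \tag{9}$$
The matrix $(P_\varepsilon,\delta_\varepsilon I)$ has no nonzero syzygy, so $f_\varepsilon$ is compatible. The error in (8) can be absorbed by a jet of $v_\varepsilon$ of norm at most $1$. Hence, for the system (9),
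$$[f_\varepsilon]_{K_j,k}\le\varepsilon^{-N_{j,k}}+1\qquad(j,k\le b(\varepsilon)). \tag{10}$$

Apply Theorem A to (9) with $\lambda_j=1+[f_\varepsilon]_{K_j,j}$. Each $\lambda_j$ is moderate, and so is $F_k\le1+[f_\varepsilon]_{K_{k+\nu},k+\nu}$. The constants in (1) depend neither on $P_\varepsilon$ nor on $\delta_\varepsilon$, so $u_\varepsilon$ and $v_\varepsilon$ are moderate. Since $\delta_\varepsilon v_\varepsilon$ is negligible, $P(D)u=f$. This proves 1.

Finally let $f\in\mathcal G^\infty(\Omega)^q$, and let $u\in\mathcal G(\Omega)^p$ be a solution. Fix $j$. Choose $N$ such that $u_\varepsilon$ and each derivative of $f_\varepsilon$ are $O(\varepsilon^{-N})$ on $K_{j+1}$.

Given $k$ and $L$, let $\rho\in C_c^\infty$ have integral $1$ and vanishing moments of orders $1,\dots,L$. Put $\rho_h=h^{-n}\rho(\cdot/h)$ with $h=\varepsilon^{1/(k+\ell+m+1)}$. Then
$$\|u_\varepsilon*\rho_h\|_{K_j,k+\ell+m}=o(\varepsilon^{-N-1}),\qquad\|P_\varepsilon(D)(u_\varepsilon*\rho_h)-f_\varepsilon\|_{K_j,k+\ell}=O(\varepsilon^{-N}h^L).$$
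As $L$ is arbitrary, (8) holds with $N_{j,k}=N_j:=N+1$, independent of $k$.

Solve (9) again, now with $\lambda_j=1+[f_\varepsilon]_{K_j,\max(j,b(\varepsilon))}$. For fixed $i,k$ and small $\varepsilon$ we have $F_k\le1$, and (10) gives $\lambda_{i+1}\le\varepsilon^{-N_{i+1}}+2$. Since $\kappa_i$ is independent of $k$, the new solution lies in $\mathcal G^\infty(\Omega)^p$. ∎

**Corollary 5.** *Let $\Omega$ be nonempty, open and convex, and let $\mathcal F=\mathcal G$ or $\mathcal G^\infty$.*

1. *Suppose the coefficients of $P$ lie in a subfield $\mathbb K\subset\widetilde{\mathbb C}$, such as the convergent Puiseux series in $\varepsilon$. For $f\in\mathcal F(\Omega)^q$, the system $P(D)u=f$ is solvable in $\mathcal F(\Omega)^p$ if and only if $Q(D)f=0$ for all syzygies $Q$ over $\mathbb K$. Thus $\mathcal F(\Omega)$ is an injective $\mathbb K[D]$-module.*
2. *A scalar operator $\sum c_\alpha D^\alpha$ is surjective on $\mathcal F(\Omega)$ if and only if $\sum|c_\alpha|^2$ is invertible.*

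*Proof.* 1. The ring $\widetilde{\mathbb C}$ is a $\mathbb K$-vector space. So $\mathbf PU=y$ is solvable exactly when the left kernel of $\mathbf P$ over $\mathbb K$ annihilates $y$. Apply Theorem B. Injectivity follows from Baer's criterion, since $\mathbb K[D]$ is Noetherian.

2. A nonzero complex polynomial $P$ has no nonzero syzygy, so $\mathbf P$ is onto. By compactness and homogeneity it has a right inverse of norm at most $C/\|P\|$. Thus $\|P_\varepsilon\|\ge\varepsilon^N$ implies condition 3 of Theorem B for every $f$. Conversely, evaluating $P(D)u=1$ at a point gives $\|P_\varepsilon\|\ge\varepsilon^N$ for some $N$ and small $\varepsilon$. ∎

## 6. Proof of Theorem C

We need the following observation.

**(U)** Let $T_\varepsilon$ represent the zero functional. Let $\mathcal B_\varepsilon$ be sets of test functions supported in a fixed compact set $K$, with $\sup_{\varphi\in\mathcal B_\varepsilon}\|\varphi\|_{K,k}$ moderate for each $k$. Then $\sup_{\varphi\in\mathcal B_\varepsilon}|T_\varepsilon(\varphi)|$ is negligible.

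To see this, test with $\varphi_\varepsilon\in\mathcal B_\varepsilon$ attaining at least half the supremum.

### 6.1 The main estimate

Let $T$ be a vector of basic functionals with $P(D)T=f\in\mathcal G(\Omega)^q$. Fix $\chi\in C_c^\infty(\Omega)$ and a compact neighbourhood $K\subset\Omega$ of its support. Choose an integer $M\ge1$ such that (3) holds and $\|P_\varepsilon\|\le\varepsilon^{-M}$ for small $\varepsilon$.

**Lemma 6.** *For every integer $l\ge1$ there is $A=A(l)$ with the following property. If $H(A,a,b,N)$ holds, then for small $\varepsilon$ and real $\xi$ with $|\xi|\le\varepsilon^{-b}/2$,*
$$|\widehat{\chi T_\varepsilon}(\xi)|\le C\Big(\varepsilon^{-M-a(M+l)}+\|f_\varepsilon\|_{K,N'+l}\Big)\langle\xi\rangle^{-l}.$$
*Here $C$ is independent of $\varepsilon$ and $\xi$. The integer $N'$ depends on $a$ and $N$, but not on $b$.*

*Proof.* For $|\xi|\le4\varepsilon^{-a}$ the estimate follows from (3). So let $4\varepsilon^{-a}\le|\xi|\le\varepsilon^{-b}/2$.

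*Cutoffs.* Take $d,r$ from Lemma 2. There are $C_0\ge1$ and smooth functions $\chi_k$, $k\ge1$, supported in $K$ and equal to $1$ on $\operatorname{supp}\chi$, with
$$|D^{\alpha+\beta}\chi_k|\le C_\beta(C_0k)^{|\alpha|}\qquad(|\alpha|\le dk,\ \beta\text{ arbitrary}). \tag{11}$$
To construct them, convolve a fixed cutoff with $dk$ copies of a nonnegative mollifier of width $c/(dk)$, with $c$ small. Choose
$$k=\lceil(M+l)\log_2|\xi|\rceil,\qquad\rho=C_0k/r.$$

*An approximate inverse.* Let $\eta\in\mathbb R^n$ with $|\eta-\xi|\le|\xi|/2$. For a suitable $A=A(l)$ and small $\varepsilon$, every $\zeta\in\Delta(\eta,\rho)$ satisfies
$$|\xi|/4\le|\zeta|\le2|\xi|,\qquad|\operatorname{Im}\zeta|\le A\log|\zeta|.$$
So this polydisc lies in $Z_\varepsilon(A,a,b)$.

The matrix $P_\varepsilon(\eta+\rho z)$ therefore has $\sigma\ge(2|\xi|)^{-N}$ on the unit polydisc. Its coefficient norm is at most $|\xi|^{M/a+m+1}$. After normalization, Lemma 2 gives polynomial matrices $Q,E$ of degree at most $d$ with
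$$Q(z)P_\varepsilon(\eta+\rho z)=I-E(z),\qquad|E|_r\le\tfrac12,\qquad|Q|_r\le|\xi|^{N'}.$$
Consequently
$$I=E^k+\sum_{j<k}E^jQ\,P_\varepsilon(\eta+\rho z).$$

Substitute $z=(D-\eta)/\rho$, apply the identity to $T_\varepsilon$, and test with $\chi_ke^{-ix\cdot\eta}$. We obtain
$$\widehat{\chi_kT_\varepsilon}(\eta)=\widehat{\Phi T_\varepsilon}(\eta)+\big(\Psi\,P_\varepsilon(D)T_\varepsilon\big)^{\wedge}(\eta), \tag{12}$$
where
$$\Phi=E^k(-D/\rho)\chi_k,\qquad\Psi=\sum_{j<k}(E^jQ)(-D/\rho)\chi_k.$$

*Estimates.* By (11) and the choice of $\rho$,
$$|D^\beta\Phi|\le C_\beta2^{-k}\le C_\beta|\xi|^{-M-l},\qquad|D^\beta\Psi|\le2C_\beta|\xi|^{N'}.$$
By (3), the first term of (12) is at most $C\varepsilon^{-M}|\xi|^{-l}$.

The functions $\Psi e^{-ix\cdot\eta}$ are uniformly moderate, because $|\xi|\le\varepsilon^{-b}$. By (U), we may replace $P_\varepsilon(D)T_\varepsilon$ by $f_\varepsilon$ in the second term, with an error at most $\varepsilon^{bl}\le|\xi|^{-l}$. Integrating by parts $N'+l$ times then gives
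$$|\widehat{\chi_kT_\varepsilon}(\eta)|\le C\big(\varepsilon^{-M}+\|f_\varepsilon\|_{K,N'+l}\big)|\xi|^{-l}\qquad(|\eta-\xi|\le|\xi|/2).$$

Finally,
$$\widehat{\chi T_\varepsilon}(\xi)=(2\pi)^{-n}\int\hat\chi(\xi-\eta)\,\widehat{\chi_kT_\varepsilon}(\eta)\,d\eta.$$
For $|\eta-\xi|>|\xi|/2$ use the bound $|\widehat{\chi_kT_\varepsilon}(\eta)|\le C\varepsilon^{-M}\langle\eta\rangle^M$, which is uniform in $k$. By the rapid decay of $\hat\chi$, this region contributes at most $C\varepsilon^{-M}|\xi|^{-l}$. ∎

### 6.2 Sufficiency

Assume the condition in part 2. For each $l$, choose $a,N$ corresponding to $A(l)$. Lemma 6 gives $M_l$ such that, for every $b$,
$$|\widehat{\chi T_\varepsilon}(\xi)|\le\varepsilon^{-M_l}\langle\xi\rangle^{-l}\qquad(|\xi|\le\varepsilon^{-b},\ \varepsilon\text{ small}). \tag{13}$$

Assume instead 1(c) and $f\in\mathcal G^\infty(\Omega)^q$, and take $a=1/(M+l)$. Now $N$, and hence $N'$, may depend on $b$. But all derivatives of $f_\varepsilon$ have a common growth exponent on $K$. So (13) holds with $M_l$ independent of $l$.

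In either case, diagonalization gives $b(\varepsilon)\to\infty$ such that (13) holds for $l\le b(\varepsilon)$ and $|\xi|\le\varepsilon^{-b(\varepsilon)}$. Put
$$u_\varepsilon(x)=(2\pi)^{-n}\int_{|\xi|\le\varepsilon^{-b(\varepsilon)}}e^{ix\cdot\xi}\,\widehat{\chi T_\varepsilon}(\xi)\,d\xi.$$
This net represents an element of $\mathcal G^p$ in the first case and of $(\mathcal G^\infty)^p$ in the second.

For a moderate test net $\varphi_\varepsilon$ there is $M'$ with
$$|(\chi T_\varepsilon-u_\varepsilon)(\varphi_\varepsilon)|\le\varepsilon^{-M'}\int_{|\xi|>\varepsilon^{-b(\varepsilon)}}\langle\xi\rangle^{-n-1}d\xi,$$
which is negligible. So $\chi T=u$. Since $\chi$ is arbitrary and $\mathcal G,\mathcal G^\infty$ are sheaves, this proves sufficiency in part 2, and (c)⇒(a) in part 1.

### 6.3 The rest of part 1

The implication (a)⇒(b) is trivial.

For (b)⇒(d), suppose $(s,t)\in\Sigma(P)$ with $s>0$. Take a defining sequence with distinct $\varepsilon_k$, and unit vectors $v_k$ with $P_{\varepsilon_k}(\zeta_k)v_k$ negligible. Put $u_{\varepsilon_k}=e^{ix\cdot\zeta_k}v_k$, and $u_\varepsilon=0$ for all other $\varepsilon$. This net is moderate, and $P(D)u=0$. Its largest derivative of order $j$ at $0$ has size $\varepsilon_k^{-js+o(1)}$. So $u\notin(\mathcal G^\infty)^p$.

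For (d)⇒(c), suppose (c) fails for some $A,a,b$. Then there are $\varepsilon_k\to0$ and $\zeta_k\in Z_{\varepsilon_k}(A,a,b)$ with $\sigma(P_{\varepsilon_k}(\zeta_k))<|\zeta_k|^{-k}\le\varepsilon_k^{ak}$. A subsequence gives a point of $\Sigma(P)$ with $s\ge a>0$.

### 6.4 Necessity in part 2

Suppose the condition fails for some $A$. For each integer $j\ge1$ take $a=N=j$. We obtain a number $b_j$, a sequence $S_j$ tending to $0$, and, for $\varepsilon\in S_j$,
$$\zeta_\varepsilon\in Z_\varepsilon(A,j,b_j),\qquad|v_\varepsilon|=1,\qquad|P_\varepsilon(\zeta_\varepsilon)v_\varepsilon|<|\zeta_\varepsilon|^{-j}.$$
Make the $S_j$ disjoint. Put $T_\varepsilon=e^{ix\cdot\zeta_\varepsilon}v_\varepsilon$ on their union, and $T_\varepsilon=0$ elsewhere.

On the ball $B_R=\{|x|\le R\}$ we have $|e^{ix\cdot\zeta_\varepsilon}|\le|\zeta_\varepsilon|^{AR}$. Integrating by parts $\lceil AR\rceil$ times shows that $T$ is basic. Moreover,
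$$\|P_\varepsilon(D)T_\varepsilon\|_{B_R,k}\le|\zeta_\varepsilon|^{k+AR-j}\qquad(\varepsilon\in S_j).$$
This is at most $1$ if $j\ge k+AR$. For the finitely many other $j$ it is at most $\varepsilon^{-b_j(k+AR)}$. Hence $P(D)T\in\mathcal G(\mathbb R^n)^q$.

Suppose $T=u\in\mathcal G(\mathbb R^n)^p$. Take $\chi\in C_c^\infty(B_1)$ with integral $1$, and fix an integer $k\ge A+1$. For fixed $j$, the net equal to $\chi e^{-ix\cdot\zeta_\varepsilon}$ on $S_j$ and to zero elsewhere is moderate. Testing with it gives, as $\varepsilon\to0$ in $S_j$,
$$1=|v_\varepsilon|\le|\widehat{\chi u_\varepsilon}(\zeta_\varepsilon)|+o(1)\le C\varepsilon^{j}\|u_\varepsilon\|_{B_1,k}+o(1).$$
For large $j$ this contradicts the moderateness of $u_\varepsilon$.

### 6.5 Part 3

Assume the condition of part 2, and take $a,N$ corresponding to $A+1$. A point of $\Sigma(P)$ with $t\le As$ and $s>a$ would contradict $H(A+1,a,s+1,N)$. So $\Sigma(P)\cap\{t\le As\}$ is bounded.

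Conversely, let $P$ be scalar, and suppose $s<a$ on $\Sigma(P)\cap\{t\le As\}$, with $a>0$. Then $\|P_\varepsilon\|\ge\varepsilon^M$ for some $M$ and small $\varepsilon$. Otherwise every point $(s,0)$ would lie in $\Sigma(P)$.

Fix $b$. For small $\varepsilon$, $P_\varepsilon$ has no zero within distance $1$ of $Z_\varepsilon(A,a,b)$. Indeed, a sequence of such zeros would give a point of $\Sigma(P)$ with $s\ge a$ and $t\le As$.

For $\zeta\in Z_\varepsilon(A,a,b)$, factor $P_\varepsilon$ on each complex line through $\zeta$. This gives $|P_\varepsilon(\zeta+z)|\le2^m|P_\varepsilon(\zeta)|$ for $|z|\le1$. Hence
$$\varepsilon^M\le\|P_\varepsilon\|\le C|\zeta|^m|P_\varepsilon(\zeta)|.$$
So $H(A,a,b,N)$ holds with $N=M/a+m+1$, for every $b$. ∎

## 7. Proof of Theorem D

**1⇒2.** Take $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $0$. Then $P(D)(\chi E)=\delta_0I+w$, where $w$ is basic with compact support in $\Gamma^\circ\setminus\{0\}$. Since $\Gamma$ is open, there is $c>0$ with $x\cdot\theta>c$ for $x\in\operatorname{supp}w$ and $\theta\in\Theta$. Choose $M$ in (3) for both $w$ and $\chi E$, on a neighbourhood of $\operatorname{supp}\chi$.

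Fix $b$. Multiply the representative of $w$ by a cutoff that equals $1$ near $\operatorname{supp}w$ and is supported where $x\cdot\theta\ge c$ for all $\theta\in\Theta$. Cut off $\chi E$ in the same way to the region $x\cdot\theta\ge-1/b$. This does not change the functionals.

Let $\zeta=\xi-it\theta\log X$, with $0\le t\le b$ and $|\xi|\le\varepsilon^{-b}$. Then $|e^{-ix\cdot\zeta}|=X^{-tx\cdot\theta}$, and $\langle\zeta\rangle\le X$ for small $\varepsilon$. So the new representatives satisfy
$$|\hat w_\varepsilon(\zeta)|\le CX^{2M-ct},\qquad|\widehat{(\chi E)_\varepsilon}(\zeta)|\le C_bX^{2M+1}.$$
By (U), $P_\varepsilon(\zeta)\widehat{(\chi E)_\varepsilon}(\zeta)-I-\hat w_\varepsilon(\zeta)$ is uniformly negligible. For $ct\ge2M+1$ and small $\varepsilon$, the matrix $P_\varepsilon(\zeta)$ is therefore invertible, with inverse of norm at most $X^{2M+2}$. This gives (4), with $N$ independent of $b$.

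**2⇒1.** Exhaust $\Gamma$ by increasing convex compact sets $\Theta_j$, with constants $N_j$, and fix $\theta_0\in\Theta_1$. By diagonalization choose $b(\varepsilon)\to\infty$ such that (4) holds with $b=b(\varepsilon)$ for all $j\le b(\varepsilon)$.

For $y\in\mathbb R^n$ let $\gamma_\varepsilon(y)$ be the chain $\zeta=\xi-iy\log X$, $|\xi|\le\varepsilon^{-b(\varepsilon)}$. Its Jacobian is bounded by $1+|y|$. On this chain, if $\operatorname{supp}\varphi\subset K$,
$$|\hat\varphi(-\zeta)|\le C_k\|\varphi\|_{K,k}\langle\xi\rangle^{-k}X^{\max_{x\in K}x\cdot y}. \tag{14}$$
Define
$$E_\varepsilon(\varphi)=(2\pi)^{-n}\int_{\gamma_\varepsilon(N_1\theta_0)}P_\varepsilon(\zeta)^{-1}\hat\varphi(-\zeta)\,d\zeta.$$
By (4) and (14), $E$ is basic.

Let $\varphi_\varepsilon$ be a moderate test net. Move $y$ along a fixed polygonal path on which (4) applies. By Stokes' theorem, the integral changes by a boundary term over $|\xi|=\varepsilon^{-b(\varepsilon)}$. By (14) with large $k$, this term is negligible.

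For $P_\varepsilon(D)E_\varepsilon$ the integrand is the entire function $\hat\varphi_\varepsilon(-\zeta)I$, so in the same way we may move to $y=0$. Fourier inversion gives $P(D)E=\delta_0I$.

If $x_0\notin\Gamma^\circ$, there are $j$, $\theta\in\Theta_j$ and $c>0$ with $x\cdot\theta\le-c$ on a compact neighbourhood $K$ of $x_0$. For large $t$, move $y$ from $N_1\theta_0$ to $t\theta_0$, and then to $t\theta$. For $\varphi_\varepsilon$ supported in $K$, we get
$$|E_\varepsilon(\varphi_\varepsilon)|\le C_t\,\varepsilon^{ct-N_j}\|\varphi_\varepsilon\|_{K,n+1}$$
up to a negligible error. Since $t$ is arbitrary, $E$ vanishes near $x_0$. ∎

## 8. Examples

Partition $(0,1]$ into sets $S_1,S_2,\dots$, each accumulating at $0$.

**Compatibility does not imply solvability over $\widetilde{\mathbb C}$.** Let $f_\varepsilon=\varepsilon^j$ on $S_j$, and let $P$ be multiplication by $f^2$. The ring $\widetilde{\mathbb C}$ has no nonzero nilpotents, so $QP=0$ implies $Q(D)f=0$. But $f^2u=f$ forces $u_\varepsilon\sim\varepsilon^{-j}$ on each $S_j$, which is not moderate.

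**Only zeros with logarithmic imaginary part matter.** By Theorem C, the operator $D-\varepsilon^{-1}-i\log^2\varepsilon$ on $\mathbb R$ is $\mathcal G^\infty$-hypoelliptic, while $D-\varepsilon^{-1}-i\log\varepsilon$ is not. The damped wave operator $(\partial_1+\varepsilon^{-1})^2-\partial_2^2$ has $\Sigma(P)=\emptyset$. It is therefore hypoelliptic in both senses, although no operator in this net is classically hypoelliptic.

**Systems differ from single equations.** For scalar operators, Theorem C shows that $\mathcal G^\infty$-hypoellipticity implies $\mathcal G$-hypoellipticity. Now take $n=1$ and
$$P_\varepsilon(\zeta)=\begin{pmatrix}1-\varepsilon^j\zeta\\ \varepsilon^{j^2}\end{pmatrix}\qquad(\varepsilon\in S_j).$$
The second entry is negligible along a sequence only if $j\to\infty$. In that case the first entry tends to $1$ at moderate $\zeta$. So $\Sigma(P)=\emptyset$, and $P$ is $\mathcal G^\infty$-hypoelliptic. But $\sigma(P_\varepsilon(\zeta))=|\zeta|^{-j}$ at $\zeta=\varepsilon^{-j}$, so $P$ is not $\mathcal G$-hypoelliptic.
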